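\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\OmE}{\Omega_\eps}
\newcommand{\OmH}{\widehat\Omega_\eps}
\newcommand{\Ys}{Y^*}
\newcommand{\W}{\mathcal W}
\newcommand{\aY}{\mathfrak a_Y}
\newcommand{\bY}{\mathfrak b_Y}
\newcommand{\tA}{\widetilde A}
\newcommand{\tm}{\widetilde m}
\newcommand{\kk}{\mathbf k}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tws}{\overset{2}{\rightharpoonup}}

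\title[A short proof of bulk--surface spectral homogenization]
{A short proof of bulk--surface spectral homogenization with indefinite mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B27, 35P15, 35J25}
\keywords{Periodic homogenization; indefinite mass; perforated domain;
Steklov condition; factorization}

\begin{document}

\begin{abstract}
Douanla recently found the spectral asymptotics of an elliptic problem in a
periodically perforated domain whose mass changes sign and is carried both by
the solid and by the boundaries of the holes. We give a short proof of these
results under the same hypotheses, including the $O(\eps)$ estimates for
eigenvalues, spectral projectors and eigenspaces. A multiplicative change of
unknown brings the regular, factorized and critical regimes to one form.
Counting negative directions then reduces all three to a single resolvent
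estimate, which is proved with one cut-off and two test functions.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and problem setting}

A porous body can gain or lose heat both in its solid part and on the walls of
its pores. The linearized balance is an eigenvalue problem whose mass has a
volume part and a surface part, neither of fixed sign. Douanla \cite{Douanla}
proved that, for a periodic structure of small period $\eps$, the total mass of
one cell determines the scales of the two halves of the spectrum, and obtained
errors of order $\eps$. Our aim is to prove those theorems in full by one short
argument.

We keep the setting of \cite{Douanla}. Let $\Om\subset\R^N$, $N\ge2$, be a
bounded Lipschitz domain and let $Y=(0,1)^N$. The hole $T\Subset Y$ is a
Lipschitz domain such that $\Ys=Y\setminus\overline T$ is connected, and
$\Gamma=\partial T$. Put
\[
 \W=\R^N\setminus(\mathbb Z^N+\overline T),\qquad \OmE=\Om\cap\eps\W .
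\]
A cell $\eps(\kk+Y)$, $\kk\in\mathbb Z^N$, is \emph{complete} if its closure
lies in $\Om$. Let $\Gamma_\eps$ be the union of the surfaces $\eps(\kk+\Gamma)$
of the complete cells, and let $D_\eps=\partial\OmE\setminus\Gamma_\eps$. Holes
may meet $\partial\Om$. With $g^\eps(x)=g(x/\eps)$ and $n$ the exterior normal,
the problem is
\begin{equation}\tag{$\mathscr P_\eps$}\label{eq:P}
 -\Div(A^\eps\nabla u)=\lambda q^\eps u\ \text{ in }\OmE,\qquad
 A^\eps\nabla u\cdot n=\eps\lambda\rho^\eps u\ \text{ on }\Gamma_\eps,\qquad
 u=0\ \text{ on }D_\eps .
\end{equation}
The coefficients are real and $Y$-periodic, and the hypotheses are these.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=1.2cm]
\item \textbf{Diffusion.} $A$ is symmetric, bounded, measurable and uniformly
elliptic on $\W$.
\item \textbf{Densities.} $q\in L^\infty(\Ys)$, $\rho\in L^\infty(\Gamma)$, and
the measure $q\,dy+\rho\,dS$ takes both signs.
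\item \textbf{Cell regularity.} $\Gamma\in C^{2,\alpha}$,
$A\in C^{0,\alpha}(\overline\W)$ and $\rho\in C^{0,\alpha}(\Gamma)$ for some
$\alpha\in(0,1)$.
\item \textbf{Macroscopic regularity.} $\Om$ is convex or of class $C^{1,1}$.
\end{enumerate}

Let $V_\eps$ be the closure in $H^1(\OmE)$ of the restrictions of those functions
in $C_c^\infty(\R^N)$ that vanish near $D_\eps$. For a matrix $B$ satisfying (H1), set
\[
 a_\eps^B(v,w)=\int_{\OmE}B^\eps\nabla v\cdot\nabla w,\qquad
 \|v\|_B^2=a_\eps^B(v,v),\qquad
 b_\eps(v,w)=\int_{\OmE}q^\eps vw+\eps\int_{\Gamma_\eps}\rho^\eps vw,
\]
and write $a_\eps=a^A_\eps$. Problem \eqref{eq:P} means that $u\in V_\eps$ and
$(a_\eps-\lambda b_\eps)(u,w)=0$ for all $w\in V_\eps$. On the periodic space
$H^1_\#(\Ys)$ we use the forms and the effective mass
\[
 \aY(\phi,\psi)=\int_{\Ys}A\nabla\phi\cdot\nabla\psi,\qquad
 \bY(\phi,\psi)=\int_{\Ys}q\phi\psi+\int_\Gamma\rho\phi\psi,\qquad
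 m=\bY(1,1).
\]

\subsection{Literature review}

Eigenvalue problems in perforated domains were homogenized by Vanninathan
\cite{Vanninathan}, who already factored out a cell ground state. The three
regimes of a sign-changing mass were described, with $O(\eps^{1/2})$ errors, by
Nazarov--Pankratova--Piatnitski \cite{NPP} for a bulk density and by Chiad\`o
Piat--Nazarov--Piatnitski \cite{CNP} for a surface density. Related rates are due
to Kenig--Lin--Shen \cite{KLS} for a constant mass, to Fern\'andez
Bonder--Pinasco--Salort \cite{FPS} for an indefinite weight with non-oscillating
diffusion, and to Khrabustovskyi--Taskinen \cite{KT} for small Steklov holes.

The theorems below are those of Douanla \cite{Douanla}, whose proof is the only
one we know. It uses volume and surface two-scale compactness, an abstract
principle for spectral clusters, and estimates of a boundary layer in four
norms. The critical regime receives its own qualitative and quantitative
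analysis there. We retain from \cite{Douanla} the extension operator, the cell
problems and the ground-state factorization.

The other devices we use also have precedents. Flux potentials are classical
\cite{JKO}, and the extension goes back to \cite{CSJP}. Averaging a weight by
the $L^1$ Poincar\'e inequality appears in \cite{FPS}. Resolvent estimates of
order $\eps$ in bounded domains were proved by Griso \cite{Griso} and Suslina
\cite{Suslina}; our argument is a shortened, diagonal form of the duality method
for such estimates. Removing a rough potential by an exponential substitution
is the device of Hairer--Labb\'e \cite{HL}, applied to quadratic forms by
Mouzard--Ouhabaz \cite{MO}. For potentials of size $\eps^{-1}$ in
homogenization see Zhang \cite{Zhang} and Goudey--Le Bris \cite{GL}; the latter
use the linearized multiplier in a Rayleigh quotient. Our contribution is the
reduction of all three regimes to one comparison, and the short proof that results.

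\subsection{Main results}

As soon as $\Om$ contains a complete cell, the eigenvalues of \eqref{eq:P},
repeated with multiplicity, form two unbounded sequences
$\cdots\le\lambda^-_{\eps,2}\le\lambda^-_{\eps,1}<0<\lambda^+_{\eps,1}\le
\lambda^+_{\eps,2}\le\cdots$ (Lemma~\ref{lem:spectrum}). For $B$ as in (H1),
define the mean-zero correctors $\chi_B^j,\chi^0\in H^1_\#(\Ys)$ by
\[
 \int_{\Ys}B(e_j+\nabla\chi_B^j)\cdot\nabla\psi=0,\qquad
 \aY(\chi^0,\psi)=\bY(1,\psi)-\frac m{|\Ys|}\int_{\Ys}\psi
 \qquad\forall\psi\in H^1_\#(\Ys),
\]
and put
\[
 B^{\rm hom}e_j=\int_{\Ys}B(e_j+\nabla\chi_B^j),\qquad
 p=A\nabla\chi^0\cdot\nabla\chi^0,\qquad \nu=\Bigl(\int_{\Ys}p\Bigr)^{1/2}.
\]
The matrix $B^{\rm hom}$ is symmetric, and it is positive definite because $\W$
is connected. Let $\mu_1(B)\le\mu_2(B)\le\cdots$ be the Dirichlet eigenvalues of
$-\Div(B^{\rm hom}\nabla\,\cdot)$ in $\Om$. A \emph{cluster} is a maximal set of
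indices $k,\dots,k+r-1$ on which they coincide; its eigenspace is denoted by $E$.

Fix a bounded extension operator $H^1(\Ys)\to H^1(Y)$ that preserves constants,
such as harmonic extension. For $v\in V_\eps$, define $P_\eps v$ by applying it,
rescaled, in each complete cell and extending by zero elsewhere. We write
$(\cdot,\cdot)$ and $\|\cdot\|_2$ for the scalar product and norm of $L^2(\Om)$,
and $\tws$ for weak two-scale convergence \cite{Allaire}. The conclusions about
eigenfunctions have the same shape in all regimes, so we formulate them once.

\begin{definition}\label{def:aligned}
Fix $B$, a cluster of $(\mu_j(B))$, and numbers $\Lambda\in\R$, $\gamma>0$.
Functions $v_{\eps,1},\dots,v_{\eps,r}\in V_\eps$ are \emph{aligned with}
$(B,\Lambda,\gamma)$ if there are $\phi_{\eps,i}\in E$ such that
\[
 \gamma(\phi_{\eps,i},\phi_{\eps,j})=\delta_{ij},\qquad
 \|P_\eps v_{\eps,i}-\phi_{\eps,i}\|_2\to0,
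\]
and, along every sequence $\eps\to0$ for which $\phi_{\eps,i}\to\phi$,
\begin{equation}\label{eq:twoscale}
 \ind_{\OmE}\nabla v_{\eps,i}\tws\ind_{\Ys}\Bigl[\nabla\phi+
 \nabla_y\Bigl(\sum_j\chi_B^j\partial_j\phi+\Lambda\chi^0\phi\Bigr)\Bigr].
\end{equation}
When (H3)--(H4) hold and $B\in C^{0,\alpha}(\overline\W)$, the
\emph{reconstruction} $R_\eps\phi\in V_\eps$ of $\phi\in E$ is defined by
\begin{equation}\label{eq:R}
 a^B_\eps(R_\eps\phi,w)=a^B_\eps\Bigl(\phi+\eps\sum_j(\chi^j_B)^\eps\partial_j\phi
 +\eps\Lambda(\chi^0)^\eps\phi,\ w\Bigr)\qquad\forall w\in V_\eps .
\end{equation}
Let $\Pi_\eps$ and $Q_\eps$ be the $a_\eps^B$-orthogonal projectors onto the span
of the $v_{\eps,i}$ and onto $R_\eps E$. The alignment holds \emph{at rate}
$\eps$ if, in addition,
\begin{equation}\label{eq:rate}
 \|P_\eps v_{\eps,i}-\phi_{\eps,i}\|_2+\|v_{\eps,i}-R_\eps\phi_{\eps,i}\|_B
 +\|\Pi_\eps-Q_\eps\|_{\mathcal L(V_\eps,a^B_\eps)}\le C_k\eps .
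\end{equation}
\end{definition}

The $\phi_{\eps,i}$ differ from any fixed basis with the same normalization by an
orthogonal matrix, so this is alignment in the sense of \cite{Douanla}. Also,
\eqref{eq:R} says that $R_\eps\phi$ is the first-order expansion plus the
$B^\eps$-harmonic layer that restores the condition on $D_\eps$. It is thus
exactly the reconstruction of \cite{Douanla}.

In each theorem, $u_{\eps,i}$, $1\le i\le r$, denotes an eigenfunction of index
$k+i-1$ on the branch in question, where $k,\dots,k+r-1$ is any cluster.
We begin with the regular branch.

\begin{theorem}\label{thm:regular}
Assume \textup{(H1)--(H2)} and $m>0$. Then $\lambda^+_{\eps,k}\to\mu_k(A)/m$ for
every $k$. Eigenfunctions with $b_\eps(u_{\eps,i},u_{\eps,j})=\delta_{ij}$ are
aligned with $(A,0,m)$. Under \textup{(H1)--(H4)} the alignment holds at rate
$\eps$, and
\[
 |\lambda^+_{\eps,k}-\mu_k(A)/m|\le C_k\eps .
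\]
\end{theorem}

The opposite branch is governed by a cell ground state.

\begin{theorem}\label{thm:factorized}
Assume \textup{(H1)--(H3)} and $m>0$. The cell problem
$\aY(\theta,\cdot)=\lambda\bY(\theta,\cdot)$ on $H^1_\#(\Ys)$ has a largest
negative eigenvalue $\lambda_1^-$. It is simple, and has an eigenfunction
$\theta$ that is positive on $\overline{\Ys}$ and belongs to
$C^{1,\alpha'}(\overline{\Ys})$ for all $\alpha'<\alpha$. With $\tA=\theta^2A$
and $\tm=\bY(\theta,\theta)$, one has $\tm<0$ and
\begin{equation}\label{eq:GF}
 (a_\eps-\eps^{-2}\lambda_1^-b_\eps)(\theta^\eps v,\theta^\eps w)
 =a_\eps^{\tA}(v,w)\qquad\forall v,w\in V_\eps .
\end{equation}
For every $k$, $\lambda^-_{\eps,k}-\eps^{-2}\lambda_1^-\to\mu_k(\tA)/\tm$. If
$b_\eps(u_{\eps,i},u_{\eps,j})=-\delta_{ij}$, the functions
$v_{\eps,i}=u_{\eps,i}/\theta^\eps$ are aligned with $(\tA,0,|\tm|)$. Under
\textup{(H1)--(H4)} the alignment holds at rate $\eps$, and
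\[
 |\lambda^-_{\eps,k}-\eps^{-2}\lambda_1^--\mu_k(\tA)/\tm|\le C_k\eps .
\]
\end{theorem}

When the effective mass vanishes, the limit is the quadratic pencil
$-\Div(A^{\rm hom}\nabla\phi)=\Lambda^2\nu^2\phi$ in $H^1_0(\Om)$.

\begin{theorem}\label{thm:critical}
Assume \textup{(H1)--(H3)} and $m=0$. Then $\nu>0$ and, for every $k$ and each
sign $\sigma$,
\[
 \eps\lambda^\sigma_{\eps,k}\to\Lambda_k^\sigma:=\sigma\sqrt{\mu_k(A)}/\nu .
\]
Eigenfunctions with $b_\eps(u_{\eps,i},u_{\eps,j})=\sigma\eps\delta_{ij}$ are
aligned with $(A,\Lambda_k^\sigma,2|\Lambda_k^\sigma|\nu^2)$. Under
\textup{(H1)--(H4)} the alignment holds at rate $\eps$, and
$|\eps\lambda^\sigma_{\eps,k}-\Lambda_k^\sigma|\le C_k\eps$.
\end{theorem}

These are Theorems 1.1--1.3 of \cite{Douanla}, with the detailed statements to
which they refer. The other assertions made there follow at once. Since each
ordered eigenvalue converges, an interval isolating a limit eigenvalue of
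multiplicity $r$ contains exactly $r$ of the (shifted or rescaled) eigenvalues
for small $\eps$. Hence $\Pi_\eps$ is the spectral projector of that interval,
taken for the transformed problem in Theorem~\ref{thm:factorized}. In that theorem
\[
 \|u_{\eps,i}-\theta^\eps\phi_{\eps,i}\|_{L^2(\OmE)}
 \le C\|P_\eps v_{\eps,i}-\phi_{\eps,i}\|_2 ,
\]
so the original modes have the two-scale limit $\ind_{\Ys}\theta\phi$. In the
other two theorems the limit is $\ind_{\Ys}\phi$. The case $m<0$ follows by
symmetry (Section~\ref{sec:symmetry}).

\subsection{Ideas of the proofs and organization}

In each regime we write the spectral parameter as $\lambda=\ell_\eps(\mu)$ and
multiply the unknown by a positive function $M$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
 &\ell_\eps(\mu)&M&B\\\hline
 \text{regular}&\mu/m&1&A\\
 \text{factorized}&\eps^{-2}\lambda_1^-+\mu/\tm&\theta^\eps&\tA\\
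 \text{critical}&\sigma\sqrt\mu/(\eps\nu)&
 \exp\bigl(\eps^2\ell_\eps(\mu)(\chi^0)^\eps\bigr)&A
\end{array}
\]
Up to $O(\eps)$, the form $a_\eps-\lambda b_\eps$ then becomes the form of
$I-\mu P_\eps^*P_\eps$ on $(V_\eps,a_\eps^B)$, where $P_\eps$ is regarded as a
map into $L^2(\Om)$. Now $P_\eps^*P_\eps$ has the same nonzero eigenvalues as
$P_\eps P_\eps^*$. The latter acts on the fixed space $L^2(\Om)$ and converges in
norm to the homogenized resolvent, so min--max locates every eigenvalue with
its index. By self-adjointness, the norm estimate needs only a quadratic form,
in which the $O(\eps^{1/2})$ boundary error enters squared. The harmonic layer
in $R_\eps$ is never estimated, because \eqref{eq:R} is all we use.

Section~\ref{sec:tools} proves this comparison. Sections~\ref{sec:noncritical}
and~\ref{sec:critical} apply it to the three lines of the table, and
Section~\ref{sec:remarks} records a by-product.

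\section{Common analytical tools}\label{sec:tools}

From now on (H1)--(H2) hold, $\eps$ is small, and $P=P_\eps$. Constants may
depend on the data and on the cluster, but not on $\eps$. Besides standard
facts on Sobolev spaces, compact operators and the periodic Laplacian, we use
three results on elliptic equations with a symmetric, bounded, uniformly
elliptic matrix $B$.
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=1.2cm]
\item Let $\Gamma\in C^{2,\alpha}$, $B\in C^{0,\alpha}(\overline\W)$,
$g\in L^\infty$ and $h\in C^{0,\alpha}$. Weak solutions of $-\Div(B\nabla w)=g$
in $\W$, $B\nabla w\cdot n=h$ on $\partial\W$, are locally $C^{1,\alpha'}$ up to
the boundary for all $\alpha'<\alpha$ \cite[Theorem~5.54]{Lieberman}.
\item If $c$ is bounded, a nonnegative $H^1$ solution of $-\Div(B\nabla w)=cw$
in a ball satisfies $\sup w\le C\inf w$ on the concentric ball of one quarter
the radius \cite[Theorem~8.20]{GT}.
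\item Under (H4) and for constant $B$, every $u\in H^1_0(\Om)$ satisfies
$\|u\|_{H^2}\le C\|\Div(B\nabla u)\|_2$ whenever the right side is finite
\cite[Chapter~2 and Theorem~3.2.1.2]{Grisvard}.
\end{enumerate}
By (R1), $\chi^0\in C^{1,\alpha'}$ under (H3). We speak of the \emph{smooth case}
when (H3)--(H4) hold and $B\in C^{0,\alpha}(\overline\W)$. Then (R1), applied to
$y_j+\chi_B^j$, shows that $\chi^j_B$ is Lipschitz, and (R3) gives
$E\subset H^2(\Om)$. In particular \eqref{eq:R} makes sense.

\subsection{Extension, averaging and the two-sided spectrum}

Let $\OmH$ be the union of $\OmE$ and the closed holes of the complete cells. It
is an open subset of $\Om$ with boundary $D_\eps$. For compactly supported
$g\in W^{1,1}(\R^N)$ we use the periodization
\[
 [g](y)=\eps^N\sum_{\kk\in\mathbb Z^N}g(\eps(y+\kk)).
\]
It satisfies $\nabla[g]=\eps[\nabla g]$, and $\int_Yh[g]=\int_{\R^N}h^\eps g$ for
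bounded periodic $h$.

\begin{lemma}\label{lem:basic}
The operator $P$ maps $V_\eps$ into $H^1_0(\OmH)\subset H^1_0(\Om)$, and $V_\eps$
is the set of restrictions of $H_0^1(\OmH)$. For $v,w\in V_\eps$ and
$U\in H^1_0(\Om)$,
\begin{align}
 \|Pv\|_{H^1(\Om)}&\le C\|v\|_A,\label{eq:ext}\\
 \|U\|_2&\le C\bigl(\|U\|_{L^2(\OmE)}+\eps\|\nabla U\|_2\bigr),\label{eq:fill}\\
 |b_\eps(v,w)-m(Pv,Pw)|&\le C\eps\|v\|_A\|w\|_A .\label{eq:mass}
\end{align}
The last estimate holds for arbitrary bounded periodic densities $q,\rho$.
\end{lemma}

\begin{proof}
The cell extension preserves constants. By the Poincar\'e--Wirtinger inequality
in $\Ys$ it is therefore bounded for the $L^2$ norms of the gradients, and this
bound is invariant under scaling. Summing over cells and using Poincar\'e's
inequality in $\Om$ gives \eqref{eq:ext} when $v$ is the restriction of a
function in $C_c^\infty(\OmH)$. In that case $Pv$ has compact support in $\OmH$.
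Since $V_\eps$ is the closure of these restrictions, \eqref{eq:ext} and the
first sentence follow.

For \eqref{eq:fill}, extend $U$ by zero and sum over all cells the rescaled
Poincar\'e inequality
$\|g\|^2_{L^2(Y)}\le C(\|g\|^2_{L^2(\Ys)}+\|\nabla g\|^2_{L^2(Y)})$.

For \eqref{eq:mass}, put $\psi=[Pv\,Pw]$. As $Pv$ vanishes in all holes of
incomplete cells, we have $b_\eps(v,w)=\bY(1,\psi)$, while $(Pv,Pw)=\int_Y\psi$.
The trace and Poincar\'e--Wirtinger inequalities in $W^{1,1}(Y)$ give
\[
 \Bigl|\bY\Bigl(1,\psi-\int_Y\psi\Bigr)\Bigr|\le C\|\nabla\psi\|_{L^1(Y)}
 \le C\eps\|\nabla(Pv\,Pw)\|_{L^1(\Om)}\le C\eps\|v\|_A\|w\|_A .\qedhere
\]
\end{proof}

The \emph{index} of a symmetric form is the largest dimension of a subspace on
which it is negative definite.

\begin{lemma}\label{lem:spectrum}
The quadratic form $\bY$ takes both signs on $C_c^\infty(Y)$. If there is a
complete cell, \eqref{eq:P} has an unbounded sequence of eigenvalues of each
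sign. The index of $a_\eps-\lambda b_\eps$ on $V_\eps$ is the number of
eigenvalues strictly between $0$ and $\lambda$.
\end{lemma}

\begin{proof}
Fix a sign $\sigma$. The measure $\sigma(q\,dy+\rho\,dS)$ on $Y$ has no atoms and
has a nonzero positive part. So there are arbitrarily many disjoint compact
subsets of $Y$ of positive measure. Approximating their indicators boundedly
and pointwise gives $\psi_i\in C_c^\infty(Y)$ with disjoint supports and
$\sigma\bY(\psi_i,\psi_i)>0$. Their copies in one complete cell span a subspace
of $V_\eps$ on which $\sigma b_\eps$ is positive definite.

Define $K_\eps$ by $a_\eps(K_\eps v,w)=b_\eps(v,w)$. It is self-adjoint, and it is
compact by \eqref{eq:ext} and the compactness of the embedding and trace maps
on $H^1_0(\Om)$. We have just seen that it has infinitely many eigenvalues of
each sign. Their reciprocals are the eigenvalues of \eqref{eq:P}, and
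diagonalizing $I-\lambda K_\eps$ gives the last assertion.
\end{proof}

\subsection{A multiplicative change of unknown}

One identity covers both the ground-state and the exponential substitutions.

\begin{lemma}\label{lem:change}
Let $\theta$ be a positive periodic Lipschitz function on $\overline\W$. Suppose
that, for some $t\in\R$ and some bounded periodic $h$,
\begin{equation}\label{eq:theta}
 (\aY-t\bY)(\theta,\psi)=-\int_{\Ys}h\theta\psi\qquad\forall\psi\in H^1_\#(\Ys).
\end{equation}
Then multiplication by $\theta$ is a bijection of $H^1_\#(\Ys)$, multiplication
by $\theta^\eps$ is a bijection of $V_\eps$, and on these spaces respectively
\begin{align}
 (\aY-t\bY)(\theta v,\theta w)&=\int_{\Ys}\theta^2(A\nabla v\cdot\nabla w-hvw),
 \label{eq:change-cell}\\
 (a_\eps-\eps^{-2}t\,b_\eps)(\theta^\eps v,\theta^\eps w)
 &=\int_{\OmE}(\theta^\eps)^2(A^\eps\nabla v\cdot\nabla w-\eps^{-2}h^\eps vw).
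 \label{eq:change}
\end{align}
Under \textup{(H3)}, the hypotheses hold for every $t\in\R$ with
\begin{equation}\label{eq:exp}
 \theta=e^{t\chi^0},\qquad h=h_t:=tm/|\Ys|+t^2p .
\end{equation}
\end{lemma}

\begin{proof}
Both $\theta$ and $1/\theta$ are Lipschitz, which gives the bijections. By
density, \eqref{eq:theta} holds for all $\psi\in W^{1,1}_\#(\Ys)$. The symmetry
of $A$ gives the pointwise identity
\[
 A\nabla(\theta v)\cdot\nabla(\theta w)
 =\theta^2A\nabla v\cdot\nabla w+A\nabla\theta\cdot\nabla(\theta vw).
\]
Taking $\psi=\theta vw$ in \eqref{eq:theta} yields \eqref{eq:change-cell}. With
$\psi=\theta[Pv\,Pw]$, equation \eqref{eq:theta} reads
\[
 \eps^2\int_{\OmE}A^\eps\nabla(\theta^\eps)\cdot\nabla(\theta^\eps vw)
 -t\,b_\eps(\theta^\eps v,\theta^\eps w)=-\int_{\OmE}(h\theta^2)^\eps vw,
\]
and the same pointwise identity yields \eqref{eq:change}. Finally, for
$\theta=e^{t\chi^0}$ the definition of $\chi^0$ gives
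\[
 \aY(\theta,\psi)=t\,\aY(\chi^0,\theta\psi)-t^2\int_{\Ys}p\theta\psi
 =t\,\bY(\theta,\psi)-\int_{\Ys}h_t\theta\psi .\qedhere
\]
\end{proof}

\subsection{The resolvent estimate}

For the rest of this section fix $B$ as in (H1), and write $\|\cdot\|=\|\cdot\|_B$
and $\chi^j=\chi^j_B$. Let $L=-\Div(B^{\rm hom}\nabla\,\cdot)$ and let
$G:H^{-1}(\Om)\to H^1_0(\Om)$ be its Dirichlet inverse. For $f\in H^{-1}(\Om)$
define $P^*f\in V_\eps$ by
\[
 a^B_\eps(P^*f,v)=\langle f,Pv\rangle\qquad\forall v\in V_\eps .
\]
By \eqref{eq:ext}, $P^*$ is bounded uniformly in $\eps$. On $L^2(\Om)$ it is the
adjoint of the compact operator $P:V_\eps\to L^2(\Om)$. Put
\[
 \omega_\eps=\eps+\|PP^*-G\|_{\mathcal L(L^2(\Om))},\qquad
 W_\eps u=u+\eps\sum_j(\chi^j)^\eps\partial_ju .
\]

\begin{proposition}\label{prop:resolvent}
\textup{(i)} We have $\omega_\eps\to0$. For every $u\in H^1_0(\Om)$,
\[
 \ind_{\OmE}\nabla P^*Lu\tws\ind_{\Ys}\sum_j(e_j+\nabla\chi^j)\partial_ju .
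\]
\textup{(ii)} In the smooth case $\omega_\eps\le C\eps$, and
\begin{equation}\label{eq:residual}
 |a^B_\eps(W_\eps u-P^*Lu,v)|\le C\eps\|u\|_{H^2}\|v\|
 \qquad\forall u\in H^2(\Om),\ v\in V_\eps .
\end{equation}
\end{proposition}

\begin{proof}
We first compute the residual. The field
$g^j=\ind_{\Ys}B(e_j+\nabla\chi^j)-B^{\rm hom}e_j$ has zero mean and zero
divergence on the torus. Solve $\Delta\Phi^j=g^j$ there and put
$\Psi^j_{il}=\partial_l\Phi^j_i-\partial_i\Phi^j_l$. Since $\Div\Phi^j$ is
harmonic, hence constant, we have $\sum_l\partial_l\Psi^j_{il}=g^j_i$. For
$u\in C^\infty(\overline\Om)$, integration by parts and the skew symmetry of
$\Psi^j$ give
\[
 \int_\Om\partial_ju\,(g^j)^\eps\cdot\nabla U
 =-\eps\int_\Om(\Psi^j)^\eps\nabla\partial_ju\cdot\nabla U,
\]
first for $U\in C_c^\infty(\Om)$ and then for $U=Pv$. Moreover,
\begin{equation}\label{eq:gradW}
 \nabla W_\eps u=\sum_j(e_j+\nabla\chi^j)^\eps\partial_ju
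 +\eps\sum_j(\chi^j)^\eps\nabla\partial_ju .
\end{equation}
With $Z^j=\ind_{\Ys}\chi^jB-\Psi^j\in L^2(Y)$, we conclude that
\begin{equation}\label{eq:identity}
 a^B_\eps(W_\eps u-P^*Lu,v)=\eps\sum_j\int_\Om(Z^j)^\eps\nabla\partial_ju\cdot\nabla Pv
 \qquad\forall v\in V_\eps .
\end{equation}
In the smooth case $g^j$ is bounded, so $\Phi^j\in W^{2,s}$ for all $s<\infty$
and $Z^j$ is bounded. Then \eqref{eq:residual} follows by density.

To prove (i), let first $u\in C_c^\infty(\Om)$. For small $\eps$ the function
$W_\eps u$ lies in $V_\eps$, is bounded there, and equals $u+O(\eps)$ in
$L^2(\OmE)$. Thus $PW_\eps u\to u$ in $L^2(\Om)$ by \eqref{eq:fill}, and
$\|W_\eps u-P^*Lu\|\le C_u\eps$ by \eqref{eq:identity}. Hence $PP^*Lu\to u$ in
$L^2(\Om)$, and \eqref{eq:gradW} gives the two-scale limit. The maps
$P^*L:H^1_0(\Om)\to V_\eps$ are uniformly bounded. Both limits therefore extend
to all $u\in H^1_0(\Om)$, and the first is uniform on the relatively compact
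set $\{Gf:\|f\|_2\le1\}$. This means that $\omega_\eps\to0$.

It remains to prove the rate. Since $PP^*-G$ is self-adjoint, it suffices to
show that $|(f,PP^*f-u)|\le C\eps$ when $\|f\|_2=1$ and $u=Gf$. By (R3),
$\|u\|_{H^2}\le C$. Let $d=\operatorname{dist}(\cdot,\partial\Om)$. Integration
along vertical segments in Lipschitz charts gives, for small $s$, the usual
strip inequalities
\[
 \|\nabla u\|_{L^2(d<s)}\le Cs^{1/2}\|u\|_{H^2},\qquad
 \|u\|_{L^2(d<s)}\le Cs\|\nabla u\|_{L^2(d<Cs)} .
\]
Set
\[
 \eta=\min\{1,(d/\eps-2\sqrt N)_+\},\qquad w=W_\eps u,\qquad z=\eta w,\qquad
 S=\OmE\cap\{\eta<1\}.
\]
Since $d\le\sqrt N\eps$ on $D_\eps$, we have $z\in V_\eps$. The strip
inequalities and \eqref{eq:gradW} give $\|w\|_{L^2(S)}\le C\eps^{3/2}$ and
$\|\nabla w\|_{L^2(S)}\le C\eps^{1/2}$. As $z=w$ outside $S$ and
$|\nabla\eta|\le1/\eps$, it follows that
\begin{equation}\label{eq:z}
 \|\nabla z\|_{L^2(S)}\le C\eps^{1/2},\qquad\|z\|\le C,\qquad\|Pz-u\|_2\le C\eps,
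\end{equation}
where the last bound uses \eqref{eq:fill}. Write $e=P^*f-z$ as
$(P^*f-w)+(w-z)$. Then \eqref{eq:residual} gives
\[
 |a^B_\eps(e,v)|\le C\eps\|v\|+C\eps^{1/2}\|\nabla v\|_{L^2(S)}
 \qquad\forall v\in V_\eps .
\]
The choice $v=e$ yields $\|e\|^2\le C\eps$, and the choice $v=z$ yields
$|a_\eps^B(e,z)|\le C\eps$. Therefore
\[
 (f,PP^*f-u)=a^B_\eps(e+z,e)+(f,Pz-u)=O(\eps).\qedhere
\]
\end{proof}

\subsection{Comparison of spectra and eigenspaces}

The next proposition will be applied once in each regime.

\begin{proposition}\label{prop:compare}
Fix a sign $\sigma$. Let $\ell_\eps:(0,\infty)\to\R$ be continuous with
$\sigma\ell_\eps>0$, and let $M_{\eps,\mu}$ be linear bijections of $V_\eps$
such that, for $v,w\in V_\eps$ and locally uniformly in $\mu>0$,
\begin{equation}\label{eq:normal}
 \bigl(a_\eps-\ell_\eps(\mu)b_\eps\bigr)(M_{\eps,\mu}v,M_{\eps,\mu}w)
 =a^B_\eps(v,w)-\mu(Pv,Pw)+O(\eps)\|v\|\|w\| .
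\end{equation}
Fix $k$, and let $E$ be the eigenspace of $\mu_k=\mu_k(B)$. For small $\eps$
there is $\mu_{\eps,k}>0$ with
\begin{equation}\label{eq:values}
 \lambda^\sigma_{\eps,k}=\ell_\eps(\mu_{\eps,k}),\qquad
 |\mu_{\eps,k}-\mu_k|\le C\omega_\eps .
\end{equation}
If $M_{\eps,\mu_{\eps,k}}v$ is an eigenfunction for $\lambda^\sigma_{\eps,k}$,
there is $\psi\in E$ with
\begin{equation}\label{eq:vectors}
 \|Pv-\psi\|_2+\|v-\mu_kP^*\psi\|\le C\omega_\eps\|v\| .
\end{equation}
\end{proposition}

\begin{proof}
The operators $P^*P$ and $PP^*$ have the same positive eigenvalues
$s_1\ge s_2\ge\cdots$, and $|s_k-1/\mu_k|\le\omega_\eps$ by min--max. Let $c>0$
bound the constant in \eqref{eq:normal} for $\mu\in[\mu_k/2,2\mu_k]$, and put
\[
 \mu^\pm=(1\pm2c\eps)/s_k=\mu_k+O(\omega_\eps).
\]
At $\mu=\mu^+$ the form \eqref{eq:normal} is negative definite on the span of
the first $k$ eigenvectors of $P^*P$. At $\mu=\mu^-$ it is positive definite on
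the orthogonal complement of the first $k-1$. A linear bijection preserves the
index, so Lemma~\ref{lem:spectrum} gives
$|\ell_\eps(\mu^-)|\le|\lambda^\sigma_{\eps,k}|<|\ell_\eps(\mu^+)|$. The
intermediate value theorem proves \eqref{eq:values}.

For an eigenfunction, the left side of \eqref{eq:normal} vanishes at
$\mu=\mu_{\eps,k}$ for all $w$. Hence
\[
 \|v-\mu_kP^*Pv\|\le C\omega_\eps\|v\|,\qquad\text{and so}\qquad
 \|(I-\mu_kG)Pv\|_2\le C\omega_\eps\|v\| .
\]
Let $\psi$ be the $L^2$ projection of $Pv$ on $E=\ker(I-\mu_kG)$. Since
$I-\mu_kG$ has a bounded inverse on $E^\perp$, the second inequality bounds
$Pv-\psi$. The first then bounds $v-\mu_kP^*\psi$.
\end{proof}

We finally pass from such estimates to Definition~\ref{def:aligned}.

\begin{lemma}\label{lem:align}
Fix a cluster, $\gamma>0$ and $\Lambda\in\R$, and assume \textup{(H3)} if
$\Lambda\ne0$. Suppose that $v_i\in V_\eps$ and $\psi_i\in E$, $1\le i\le r$,
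depending on $\eps$, satisfy
\begin{equation}\label{eq:criterion}
 \|Pv_i-\psi_i\|_2
 +\bigl\|\nabla(v_i-\mu_kP^*\psi_i)-\Lambda(\nabla\chi^0)^\eps\psi_i\bigr\|_{L^2(\OmE)}
 +|\gamma(\psi_i,\psi_j)-\delta_{ij}|\le C\omega_\eps .
\end{equation}
Then the $v_i$ are aligned with $(B,\Lambda,\gamma)$, at rate $\eps$ in the
smooth case.
\end{lemma}

\begin{proof}
The Gram--Schmidt process gives $\phi_i=\psi_i+O(\omega_\eps)$ in $E$ with
$\gamma(\phi_i,\phi_j)=\delta_{ij}$, and \eqref{eq:criterion} persists for the
$\phi_i$. Since $\mu_k\phi=L\phi$ on $E$, the limit \eqref{eq:twoscale} follows
from Proposition~\ref{prop:resolvent}(i) and
$\Lambda(\ind_{\Ys}\nabla\chi^0)^\eps\phi\tws\Lambda\ind_{\Ys}\nabla\chi^0\,\phi$.

In the smooth case $\omega_\eps\le C\eps$, and the gradient of
$\eps(\chi^0)^\eps\phi_i$ is $(\nabla\chi^0)^\eps\phi_i+O(\eps)$ in $L^2(\OmE)$.
So \eqref{eq:R}, \eqref{eq:criterion} and \eqref{eq:residual} give
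\[
 a_\eps^B(v_i-R_\eps\phi_i,w)=a^B_\eps(P^*L\phi_i-W_\eps\phi_i,w)+O(\eps)\|w\|
 =O(\eps)\|w\|\qquad\forall w\in V_\eps .
\]
Thus $\|v_i-R_\eps\phi_i\|\le C\eps$. Define $X:\R^r\to V_\eps$ by
$Xc=\sum c_iv_i$. By \eqref{eq:criterion}, $X$ is uniformly bounded, and it is
uniformly bounded below because $PX$ is. We have $\Pi_\eps=X(X^*X)^{-1}X^*$.
The same formula with $R_\eps\phi_i$ in place of $v_i$ gives $Q_\eps$, and this
changes $X$ by $O(\eps)$. Hence \eqref{eq:rate} holds.
\end{proof}

\section{Noncritical regimes}\label{sec:noncritical}

\subsection{The regular branch}

No change of unknown is needed here.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
By \eqref{eq:mass}, condition \eqref{eq:normal} holds with $\sigma=+$, $B=A$,
$M_{\eps,\mu}=I$ and $\ell_\eps(\mu)=\mu/m$. The assertions on eigenvalues follow
from \eqref{eq:values} and Proposition~\ref{prop:resolvent}. The energies
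$\|u_{\eps,i}\|_A^2=\lambda^+_{\eps,k+i-1}$ are bounded. Take $\psi_i$ from
\eqref{eq:vectors}. Then \eqref{eq:mass} gives
$\delta_{ij}=m(\psi_i,\psi_j)+O(\omega_\eps)$, so Lemma~\ref{lem:align} applies
with $\Lambda=0$ and $\gamma=m$.
\end{proof}

\subsection{Ground state and factorized branch}

The substitution \eqref{eq:exp} turns the Robin condition of the cell problem
into a homogeneous conormal condition. This gives positivity up to the boundary
directly.

\begin{proof}[Proof of Theorem~\ref{thm:factorized}]
We first construct $\theta$. Let
\[
 \kappa(t)=\min\bigl\{(\aY-t\bY)(\phi,\phi):\ \phi\in H^1_\#(\Ys),\
 \|\phi\|_{L^2(\Ys)}=1\bigr\}.
\]
The minimum is attained because $H^1(\Ys)$ maps compactly into $L^2(\Ys)$ and
$L^2(\Gamma)$. The function $\kappa$ is finite and concave, hence continuous. By
Lemma~\ref{lem:spectrum}, $\kappa(t)\to-\infty$ as $t\to-\infty$. For small
$t<0$ we have $h_t\le tm/(2|\Ys|)<0$, so $\kappa(t)>0$ by \eqref{eq:change-cell}
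and \eqref{eq:exp}. Thus $\kappa(t)=0$ for some $t<0$. Replacing a minimizer by
its modulus, we obtain a nonzero $\theta\ge0$ with $(\aY-t\bY)(\theta,\cdot)=0$.

By \eqref{eq:change-cell}, the function $\vartheta=e^{-t\chi^0}\theta\ge0$ solves
\[
 -\Div(e^{2t\chi^0}A\nabla\vartheta)=e^{2t\chi^0}h_t\vartheta\ \text{ in }\W,
 \qquad A\nabla\vartheta\cdot n=0\ \text{ on }\partial\W .
\]
Near a point of $\Gamma$, flatten the boundary and reflect $\vartheta$ evenly. The
result solves an equation of the type in (R2) in a full ball. So every point of
$\overline\W$ has a relative neighborhood on which
$\sup\vartheta\le C\inf\vartheta$. As $\overline{\Ys}$ is compact and connected,
$\vartheta$ lies between two positive constants. Now (R1) shows that $\vartheta$,
and hence $\theta$, is $C^{1,\alpha'}$ for all $\alpha'<\alpha$.

Lemma~\ref{lem:change} therefore applies to $\theta$ with $h=0$. Let
$(\lambda,\phi)$ be a cell eigenpair with $\lambda<0$. Since $m\ne0$, $\phi$ is
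not constant, so $\aY(\phi,\phi)>0$. By \eqref{eq:change-cell},
\[
 (1-t/\lambda)\,\aY(\phi,\phi)
 =\int_{\Ys}\theta^2A\nabla(\phi/\theta)\cdot\nabla(\phi/\theta)\ge0 .
\]
Hence $\lambda\le t$, with equality only if $\phi$ is a multiple of $\theta$. Thus
$t=\lambda_1^-$ is the largest negative eigenvalue, it is simple, and
$\tm=\aY(\theta,\theta)/t<0$. Identity \eqref{eq:GF} is \eqref{eq:change}.

Finally, \eqref{eq:mass} for the densities $\theta^2q,\theta^2\rho$ reads
\begin{equation}\label{eq:mass-theta}
 b_\eps(\theta^\eps v,\theta^\eps w)=\tm(Pv,Pw)+O(\eps)\|v\|_{\tA}\|w\|_{\tA}.
\end{equation}
Together with \eqref{eq:GF}, this is \eqref{eq:normal} for $\sigma=-$,
$B=\tA\in C^{0,\alpha}$, $M_{\eps,\mu}v=\theta^\eps v$ and
$\ell_\eps(\mu)=\eps^{-2}\lambda_1^-+\mu/\tm$. The assertions on eigenvalues
follow from \eqref{eq:values} and Proposition~\ref{prop:resolvent}. By
\eqref{eq:GF}, the energies $\|v_{\eps,i}\|^2_{\tA}=\mu_{\eps,k+i-1}/|\tm|$ are
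bounded. With $\psi_i$ from \eqref{eq:vectors}, formula \eqref{eq:mass-theta}
gives $\delta_{ij}=|\tm|(\psi_i,\psi_j)+O(\omega_\eps)$. So Lemma~\ref{lem:align}
applies with $\Lambda=0$ and $\gamma=|\tm|$.
\end{proof}

\subsection{Negative effective mass}\label{sec:symmetry}

Problem \eqref{eq:P} is unchanged when $q$, $\rho$ and $\lambda$ all change
sign. For $m<0$, Theorems~\ref{thm:regular} and~\ref{thm:factorized} applied to
$(-q,-\rho)$ therefore describe the negative and the positive branch,
respectively.

\section{The critical regime}\label{sec:critical}

For $m=0$, the exponential substitution replaces the indefinite mass by the
nonnegative bulk density $p$.

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
If $\nu=0$, then $\chi^0=0$ and $\bY(\psi,\psi)=\bY(1,\psi^2)=0$ for all smooth
periodic $\psi$. This contradicts Lemma~\ref{lem:spectrum}, so $\nu>0$. Put
\[
 \Lambda(\mu)=\sigma\sqrt\mu/\nu,\qquad\ell_\eps(\mu)=\Lambda(\mu)/\eps,\qquad
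 M_{\eps,\mu}=\exp\bigl(\eps\Lambda(\mu)(\chi^0)^\eps\bigr).
\]
By \eqref{eq:change} and \eqref{eq:exp} with $t=\eps\Lambda(\mu)$,
\[
 \bigl(a_\eps-\ell_\eps(\mu)b_\eps\bigr)(M_{\eps,\mu}v,M_{\eps,\mu}w)
 =\int_{\OmE}M_{\eps,\mu}^2\bigl(A^\eps\nabla v\cdot\nabla w
 -\Lambda(\mu)^2p^\eps vw\bigr).
\]
Here $M^2_{\eps,\mu}=1+O(\eps)$ in $L^\infty$, and \eqref{eq:mass} for the
densities $(p,0)$ gives
\begin{equation}\label{eq:mass-p}
 \int_{\OmE}p^\eps vw=\nu^2(Pv,Pw)+O(\eps)\|v\|_A\|w\|_A .
\end{equation}
Thus \eqref{eq:normal} holds with $B=A$. The assertions on eigenvalues follow
from \eqref{eq:values} and Proposition~\ref{prop:resolvent}.

For the eigenfunctions we undo the substitution. Write $u_i=u_{\eps,i}$,
$\Lambda=\Lambda_k^\sigma$ and
$\Lambda_i=\eps\lambda^\sigma_{\eps,k+i-1}=\Lambda+O(\omega_\eps)$, so that
$a_\eps(u_i,u_j)=|\Lambda_i|\delta_{ij}$. Split
\[
 u_i=v_i+w_i,\qquad v_i=e^{-\eps\Lambda_i(\chi^0)^\eps}u_i,\qquad
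 w_i=\bigl(e^{\eps\Lambda_i(\chi^0)^\eps}-1\bigr)v_i .
\]
The multipliers are bounded in $W^{1,\infty}$, so $v_i$ and $w_i$ are bounded in
$V_\eps$. Take $\psi_i\in E$ from \eqref{eq:vectors} applied to $v_i$. The
product rule and \eqref{eq:fill} give
\begin{equation}\label{eq:w}
 \|\nabla w_i-\Lambda(\nabla\chi^0)^\eps v_i\|_{L^2(\OmE)}\le C\omega_\eps,
 \qquad\|Pw_i\|_2\le C\eps .
\end{equation}
By \eqref{eq:vectors} and \eqref{eq:w}, the first two terms of
\eqref{eq:criterion}, with $u_i$ in place of $v_i$, are $O(\omega_\eps)$.

For the third term, \eqref{eq:vectors} gives
$a_\eps(v_i,w)=\mu_k(\psi_i,Pw)+O(\omega_\eps)\|w\|_A$ for $w\in V_\eps$. Combining
this with \eqref{eq:w}, \eqref{eq:mass-p} and $\Lambda^2\nu^2=\mu_k$, we find
\begin{gather*}
 a_\eps(v_i,v_j)=\mu_k(\psi_i,\psi_j)+O(\omega_\eps),\qquad
 a_\eps(v_i,w_j)=O(\omega_\eps),\\
 a_\eps(w_i,w_j)=\Lambda^2\int_{\OmE}p^\eps v_iv_j+O(\omega_\eps)
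 =\mu_k(\psi_i,\psi_j)+O(\omega_\eps).
\end{gather*}
Adding these yields
$|\Lambda|\delta_{ij}=2\Lambda^2\nu^2(\psi_i,\psi_j)+O(\omega_\eps)$. Hence
Lemma~\ref{lem:align} applies to the $u_i$ with $\gamma=2|\Lambda|\nu^2$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The last section of \cite{Douanla} asks for estimates that are uniform in the
spectral index. In the noncritical regimes the present proof gives one, for
reciprocal eigenvalues. Let $m>0$ and $B=A$. Inequality \eqref{eq:mass} says that
$\|K_\eps-mP^*P\|\le C\eps$. Under (H1)--(H4), min--max and
Proposition~\ref{prop:resolvent} therefore yield
\[
 \sup_{k\ge1}\Bigl|\frac1{\lambda^+_{\eps,k}}-\frac m{\mu_k(A)}\Bigr|\le C\eps .
\]
The form \eqref{eq:GF} is positive definite, so all negative eigenvalues lie below
$\eps^{-2}\lambda_1^-$. The numbers $\eps^{-2}\lambda_1^--\lambda^-_{\eps,k}$ are
thus the positive eigenvalues for the data $(\tA,-\theta^2q,-\theta^2\rho)$, and
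they obey the same bound with $|\tm|/\mu_k(\tA)$ in place of $m/\mu_k(A)$. The
constants in the eigenspace estimates still depend on the cluster.

\end{document}
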